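\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\widehat{\Delta}}
\newcommand{\tilxi}{\tilde{\xi}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Lip}{\mathrm{Li}^{(p)}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title{The $p$-completed cyclotomic trace in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

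\begin{abstract}
Ansch\"utz and Le Bras identified the cyclotomic trace of a quasi-regular semiperfectoid $\Z_p^{\rm cycl}$-algebra in degree $2$ with a $q$-logarithm. We describe it in all positive degrees by $q$-polylogarithms. We construct explicit $K$-theory classes, compute their traces, and prove that they generate the odd $K$-groups and, after a quasi-syntomic cover, the even ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. For a quasi-regular semiperfectoid algebra $R$ over $\Z_p^{\rm cycl}$, Ansch\"utz and Le Bras \cite{ALB} showed that the cyclotomic trace
$$
\ctr\colon K(R;\Z_p)\to\TC(R;\Z_p)
$$
is a $q$-deformation of the logarithm on $\pi_2$. This paper treats every positive degree. The answer is expressed through the $q$-polylogarithms
$$
\Li_n(Z)=\sum_{m\geq1}\frac{Z^m}{[m]_q^n},\qquad [m]_q=\frac{q^m-1}{q-1}.
$$
We first recall the setting and what is known.

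\subsection{$K$-theory and topological cyclic homology}
All spectra are $p$-completed, and $K_j(R)$ means $\pi_jK(R;\Z_p)$. Put $\OO=\Z_p^{\rm cycl}$, choose $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO^\flat$ with $\zeta_p\neq1$, and set
$$
q=[\varepsilon],\quad \mu=q-1,\quad \tilxi=[p]_q,\quad \xi=\varphi^{-1}(\tilxi),\quad \varphi_n=\tilxi^{-n}\varphi\ \ (n\in\Z).
$$
We write elements of $R^\flat$ as $z=(z_0,z_1,\dots)$, put $z^\sharp=z_0$, and regard $T_p(R^\times)$ as the group of $x\in R^\flat$ with $x^\sharp=1$.

Let $R$ be a quasi-regular semiperfectoid $\OO$-algebra, and let $\D_R$ be its Nygaard-completed prismatic cohomology, with Nygaard filtration $\N^\bullet$. By \cite{BMS,BS,CMM}, the trace gives exact sequences
$$
0\to K_{2n}(R)\to\N^n\D_R\xrightarrow{1-\varphi_n}\D_R\to K_{2n-1}(R)\to0\qquad(n\geq1).
$$
They compute the $K$-groups, but do not say where a given class goes. The theorem of \cite{ALB} answers this in degree $2$: the class $\{x\}$ of $x\in T_p(R^\times)$ goes to $\log_q[x]$. We write $\beta=\{\varepsilon\}$.

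The weight one theory has since been developed much further. Bhatt and Lurie \cite[\S2, \S7.5]{BL} constructed a logarithm on arbitrary prisms and identified $\Z_p(1)$ with the shifted $p$-completion of $\mathbb{G}_m$. Mao \cite{Mao} refined their logarithm. Bouis and Gazda \cite[Theorem C]{BG} expressed the cyclosyntomic first Chern class of $1-\zeta$, for $\zeta$ a root of unity, by the first $q$-polylogarithm, and they expect higher $q$-polylogarithms to appear in higher weights.

In higher weights, the known computations closest to ours concern Soul\'e's elements \cite{Sou}. See \cite{Gros} for their syntomic regulators, \cite{BHM} for their cyclotomic traces, and \cite{CC} for a description by $(\varphi,\Gamma)$-modules.

\subsection{Main results}
In Section~\ref{sec:classes} we construct three families of classes, for every $n\geq1$.

The first consists of classes $b_n(x)\in K_{2n}(R)$ for $x\in T_p(R^\times)$. They are the coefficients of the class of the character $x\colon\Q_p/\Z_p\to R^\times$. One has $b_0(x)=1$ and $b_1(x)=\{x\}$.

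The second is a variant of Soul\'e's elements. For $z\in R^\flat$ with $1-z^\sharp\in R^\times$, it is the class $\Pol_n(z)\in K_{2n-1}(R)$ given, in the universal case, by
\begin{equation}\label{eq:soule}
\Pol_n(z)=\beta^{n-1}\lim_{r\to\infty}\sum_{j=0}^{p^r-1}\binom{-j-1}{n-1}\{1-\zeta_{p^r}^jz_r\}.
\end{equation}

The third comes from a canonical homotopy
$$
\Pol_n(xz)\simeq\sum_{j<n}b_j(x)\Pol_{n-j}(z).
$$
If $x$ and $z$ lift to a perfectoid ring $S\to R$ over which these polylogarithm classes vanish, the homotopy yields a Toda bracket $\langle x,z\rangle_n\subseteq K_{2n}(R)$.

On the prismatic side, the series
$$
\Lip_n(Z)=\sum_{p\nmid m}\frac{Z^m}{[m]_q^n}
$$
can be evaluated whenever $1-Z$ is a unit. For $n\leq0$ the series $\Li_n$ is a rational function. For $n\geq1$ we regard $\Li_n$ as multivalued: a \emph{branch} of $\Li_n([z])$ over $S$ is an element $F\in\xi^nW(S^\flat)$ with $(1-\varphi_n)F=\Lip_n([z])$.

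\begin{theorem}\label{thm:trace}
Let $R$ be a quasi-regular semiperfectoid $\OO$-algebra and $n\geq1$.
\begin{enumerate}
\item The trace of $b_n(x)$ is
$$
B_n(x)=\frac1{n!}\prod_{i=0}^{n-1}\bigl(\log_q[x]-i(q-1)\bigr).
$$
\item The trace of $\Pol_n(z)$ is the class of $\Lip_n([z])$.
\item The trace maps $\langle x,z\rangle_n$ bijectively onto the set of values of
$$
\Li_n([xz])-\sum_{j\geq0}B_j(x)\,\Li_{n-j}([z]),
$$
where the polylogarithms of positive index run through their branches over $S$.
\end{enumerate}
\end{theorem}

Part (1) for $n=1$ is the theorem of \cite{ALB}, which we use as an input. The next theorem says that these formulas account for all classes.

\begin{theorem}\label{thm:gen}
\begin{enumerate}
\item Let $R$ be a quasi-regular semiperfectoid $\OO$-algebra and $n\geq1$. Every element of $K_{2n-1}(R)/p$ is the class of some $\Pol_n(z)$.
\item Let $R$ be any quasi-regular semiperfectoid ring. There are a quasi-syntomic cover $R\to R'$ and a surjection $S\to R'$ from a perfectoid $\OO$-algebra with the following property. For all $n\geq1$ we have $K_{2n-1}(R')=0$, and $K_{2n}(R')/p$ is spanned by the classes of degree $2n$ of the forms
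$$
b_{j_1}(x_1)\cdots b_{j_d}(x_d)\quad\text{and}\quad b_{j_1}(x_1)\cdots b_{j_d}(x_d)\cdot\lambda,\qquad\lambda\in\langle x,z\rangle_k.
$$
\end{enumerate}
\end{theorem}

The groups are derived $p$-complete, so these classes generate topologically. Moreover $K_{2n}$ is a quasi-syntomic sheaf on quasi-regular semiperfectoid rings, with first cohomology $K_{2n-1}$. The two theorems therefore determine the trace in every positive degree for every quasi-regular semiperfectoid ring, whether or not it is an $\OO$-algebra.

The brackets cannot be omitted. Unless $n$ is a power of $p$, the classes $b_n(x)$ and the products of classes of smaller even degree fail to generate $K_{2n}$, even locally (Proposition~\ref{prop:needed}). So the trace in higher degrees is not obtained from degree $2$ by taking products and divided powers.

The proofs go as follows. We compute the trace in degree $1$ inside $A_\crys$, and a geometric series then gives Theorem~\ref{thm:trace}(2). For part (3), we show that over a universal ring the homotopy is unique, so that it has to be the remainder of a $q$-Taylor expansion. For Theorem~\ref{thm:gen}(2), we resolve $R'$ by derived complete intersections. Their prismatic cohomology has an explicit presentation, and each relation in it is accounted for by brackets.

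We do not determine the relations among our generators, and we do not address the global setting of \cite{BG}. Is there a presentation of $K_{2n}(R)$ in the style of the Bloch group, valid without passing to a cover?

\subsection{Plan of the paper}
Section~\ref{sec:prism} collects the facts that we use and proves a rigidity lemma. Section~\ref{sec:classes} constructs the classes, and Section~\ref{sec:qpolylog} introduces the $q$-polylogarithms. Theorem~\ref{thm:trace} is proved in Section~\ref{sec:trace}, and Theorem~\ref{thm:gen} in Section~\ref{sec:gen}.

\section{Prismatic cohomology and topological cyclic homology}\label{sec:prism}

Modulo $p$, and with $\varpi=\varepsilon^{1/p}-1\in\OO^\flat$, we have $\xi=\varpi^{p-1}$, $\mu=\varpi^p$ and $\tilxi=\xi^p$. We use the following results.

\smallskip
(F1) Let $R$ be a quasi-regular semiperfectoid $\OO$-algebra. The spectra $\TC^-(R)$ and $\TP(R)$ are even, with $\pi_{2n}$ equal to $\N^n\D_R\,\sigma^n$ and $\D_R\,\sigma^n$. Here $\sigma$ is normalized by $\ctr(\beta)=\mu\sigma$, and we omit it from now on. The canonical map is the inclusion, and the Frobenius is $\varphi_n$. The ring $\D_R$ is $p$-torsion free. For $S$ perfectoid, $\D_S=W(S^\flat)$ and $\N^n=(\xi^n)$. See \cite[\S\S6--7]{BMS} and \cite[\S1, \S6]{ALB}.

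The trace is a map of $\mathbb{E}_\infty$-rings \cite{BGT}, and it identifies $K(R)$ with $\tau_{\geq0}\TC(R)$ \cite{CMM}. The map $T_p(R^\times)\to K_2(R)$ is bijective, and $\ctr\{x\}=\log_q[x]$ \cite[Theorem 6.7, Corollary 6.8]{ALB}. The series defining $\log_q[x]$ converges for the Nygaard filtration, is congruent to $[x]-1$ modulo $\N^2$, and equals $\frac{q-1}{\log q}\log x$ in $\Q[[q-1,x-1]]$ \cite[\S4]{ALB}.

\smallskip
(F2) Let $S$ be a perfectoid $\OO$-algebra. The complete filtered algebra $\N^\bullet\D_R$ and the maps $\varphi_n$ extend to animated $S$-algebras $R$. The cofibre of $\xi\colon\gr^{i-1}\to\gr^i$ is $(\wedge^iL_{R/S})^\wedge_p[-i]$, naturally and multiplicatively. If $R=S/I$ is quasi-regular semiperfectoid, this is $\Gamma^i_R(I/I^2)^\wedge_p$, and an element of $\ker(W(S^\flat)\to R)\subseteq\N^1$ maps to its class in $I/I^2$. Let $\Z_p(n)(R)$ be the fibre of $1-\varphi_n$. Then $\F_p(n)=\Z_p(n)/p$ commutes with sifted colimits. See \cite[\S\S6--7]{BMS}, \cite[\S5]{AMMN} and \cite[\S5, \S7.4]{BL}.

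\smallskip
(F3) Every perfectoid ring has a $p$-completely faithfully flat map to a perfectoid ring over which every monic polynomial has a root (Andr\'e's lemma, \cite[Theorem 7.14]{BS}).

\smallskip
By the evenness in (F1), the fundamental groupoid of $\Omega^{\infty+2n-1}\TC(R)$ has the following model. Objects are elements $g\in\D_R$, and
\begin{equation}\label{eq:groupoid}
\mathrm{Hom}(g,g')=\{F\in\N^n\D_R\mid(1-\varphi_n)F=g'-g\}.
\end{equation}
The fibre sequence defining $\TC(R)$ is one of $\TC(R)$-modules. Hence a class of even degree with image $B\in\N^j\D_R$ acts on these groupoids by multiplication by $B$.

We regard nullhomotopies as paths starting at $0$. We fix the sign of $T_p(R^\times)\to K_2(R)$ so that the map from compatible systems of $p$-power roots of a unit $u$ to nullhomotopies of $\{u\}\in K_1(R)$ is equivariant. The other choice changes the signs of both $\beta$ and $\sigma$, so (F1) is unaffected.

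The next lemma is a form of \cite[Theorem 9.4]{BS}.

\begin{lemma}\label{lem:perfectoid}
Let $S$ be a $p$-torsion free perfectoid $\OO$-algebra, and put $W=W(S^\flat[1/\varpi])$. For $n\geq1$, division by $\mu^n$ induces isomorphisms
$$
K_{2n}(S)\cong W^{\varphi=1},\qquad K_{2n-1}(S)\cong W/(1-\varphi)W.
$$
Thus $\beta\colon K_i(S)\to K_{i+2}(S)$ is bijective for $i\geq1$. These groups are torsion free and $p$-adically separated.
\end{lemma}
\begin{proof}
Modulo $p$, division by $\mu^n$ embeds the complex $\xi^nW(S^\flat)\to W(S^\flat)$ into $[W\xrightarrow{1-\varphi}W]$, with quotient
$$
S^\flat[1/\varpi]/\varpi^{-n}S^\flat\xrightarrow{1-\varphi}S^\flat[1/\varpi]/\varpi^{-np}S^\flat.
$$
Here $\varphi$ is bijective, and $\varphi^{-1}$ is locally nilpotent on the source. So the quotient is acyclic. Idempotents lift from $W/p$ to $W^{\varphi=1}$, which shows that $W/(1-\varphi)W$ is torsion free. A torsion free derived $p$-complete group is separated.
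\end{proof}

We shall use the universal rings
$$
U=\OO\langle z^{1/p^\infty},(1-z)^{-1}\rangle,\qquad E=\OO\langle x^{1/p^\infty}\rangle/(x-1),\qquad V=E\widehat\otimes_\OO U.
$$
The ring $U$ is perfectoid, and $E$ and $V$ are quasi-regular semiperfectoid. All three are $p$-torsion free. Setting $z_r=0$ for all $r$ gives retractions $U\to\OO$ and $V\to E$. Let $\tilde K(U)$ and $\tilde K(V)$ be the fibres of the induced maps on $K$-theory. They are direct summands of $K(U)$ and $K(V)$.

\begin{lemma}\label{lem:rigid}
The homotopy groups of $\tilde K(U)$ and $\tilde K(V)$ are torsion free and vanish in even degrees.
\end{lemma}
\begin{proof}
As $\tilde K(U)$ is a retract of $\tilde K(V)$, it suffices to prove that $\pi_{2n}(\tilde K(V)/p)=0$ for $n\geq0$. By (F2) the graded pieces of $\D_V$ are torsion free. So we must show that an element $f\in\N^n\D_V/p$ which is fixed by $\varphi_n$ and maps to zero in $\D_E/p$ is zero.

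Let $N>2n$. Modulo $p$ we have $\varphi_n(\N^N)\subseteq\xi^{p(N-n)}\D_V\subseteq\N^N$, so $\varphi_n$ is defined modulo $(p,\N^N)$. Comparing graded pieces gives
$$
\D_V/(p,\N^N)=\D_E/(p,\N^N)\otimes_{\F_p}B,\qquad B=\F_p[z^{1/p^\infty},(1-z)^{-1}],
$$
and $\varphi_n$ acts as $\varphi_n\otimes\varphi$. The image of $f$ is divisible by $z^a$ for some $a>0$. Being fixed, it is divisible by $z^{ap^k}$ for all $k$, hence zero. This holds for all large $N$, so $f=0$.
\end{proof}

\section{Polylogarithm classes in $K$-theory}\label{sec:classes}

Let $C_r=p^{-r}\Z/\Z$ and $C=\Q_p/\Z_p$. The map $BC\to\mathbb{CP}^\infty$ is a $p$-adic equivalence. An element $x\in T_p(R^\times)$ is a character $p^{-r}\mapsto x_r$ of $C$, and so defines a class $\chi_x\in\pi_0K(R)^{BC}$.

By Lemma~\ref{lem:perfectoid} and the equality $K_2(\OO)=\Z_p\beta$, multiplication by $\beta$ identifies $\Sigma^2K(\OO)$ with $\tau_{\geq2}K(\OO)$. Since $\mathbb{CP}^\infty$ is simply connected, there is a unique reduced class $s\in\pi_{-2}K(\OO)^{BC}$ with $\chi_\varepsilon=1+\beta s$. It is a complex orientation, with formal group law $s+s'+\beta ss'$.

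\begin{definition}
The classes $b_j(x)\in K_{2j}(R)$ are defined by $\chi_x=\sum_{j\geq0}b_j(x)s^j$.
\end{definition}

Then $b_0(x)=1$ and $b_1(x)=\{x\}$. As $x$ is a character, $\chi_x(s+s'+\beta ss')=\chi_x(s)\chi_x(s')$. Differentiating at $s'=0$ gives $(1+\beta s)\chi_x'(s)=\{x\}\chi_x(s)$. Therefore
\begin{equation}\label{eq:binom}
j!\,b_j(x)=\{x\}(\{x\}-\beta)\cdots(\{x\}-(j-1)\beta),
\end{equation}
as in the familiar description of the $K$-homology of $\mathbb{CP}^\infty$ \cite[Part II]{Adams}.

Next, let $M$ be $\tilde K(U)$ or $\tilde K(V)$. By Lemma~\ref{lem:rigid}, the series $[p^r](s)=((1+\beta s)^{p^r}-1)/\beta$ acts injectively on $\pi_*M^{BC}=\pi_*M[[s]]$. The Gysin sequence gives
$$
\pi_*M^{BC_r}=\pi_*M[[s]]/[p^r](s).
$$
This vanishes in even degrees, so the Milnor sequence gives $\pi_1M^{BC}=\varprojlim_r\pi_1M^{BC_r}$.

Let $p^{-r}\in C_r$ act on $U[w]/(w^{p^r}-1)$ by multiplication by $w^{-1}$. Multiplication by $1-z_rw$ is an automorphism of this representation, because $(z_rw)^{p^r}=z_0$. Let $\Pi_r(z)\in\pi_1\tilde K(U)^{BC_r}$ be $\chi_\varepsilon^{-1}$ times the class of this automorphism. The factorization $w^{p^r}-1=\prod_j(w-\zeta_{p^r}^j)$ filters the representation, and additivity gives
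\begin{equation}\label{eq:Pi}
\Pi_r(z)=\sum_{j=0}^{p^r-1}\{1-\zeta_{p^r}^jz_r\}\,\chi_\varepsilon^{-j-1}.
\end{equation}
Since $\prod_{k<p}(1-\zeta_p^kY)=1-Y^p$, the class $\Pi_r(z)$ restricts to $\Pi_{r-1}(z)$.

\begin{definition}
The classes $\Pol_n(z)\in\pi_{2n-1}\tilde K(U)$ are defined by
$$
\varprojlim_r\Pi_r(z)=\sum_{n\geq1}\Pol_n(z)s^{n-1}.
$$
For $z\in R^\flat$ with $1-z^\sharp\in R^\times$, we use the same notation for their images under the map $U\to R$ given by $z$.
\end{definition}

Each coefficient of $[p^r](s)$ tends to $0$ as $r\to\infty$, so \eqref{eq:Pi} implies \eqref{eq:soule}. Note that $\Pol_1(z)=\{1-z^\sharp\}$.

There are two maps $U\to V$, given by $z$ and by $xz$. Over $V$, the substitution $w'=x_rw$ turns the automorphism $1-x_rz_rw$ into $1-z_rw'$, and the generator of $C_r$ then acts by $x_rw'^{-1}$. Hence $\Pi_r(xz)=\chi_x\Pi_r(z)$ for all $r$. This gives
\begin{equation}\label{eq:translate}
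\Pol_n(xz)=\sum_{j=0}^{n-1}b_j(x)\Pol_{n-j}(z)\quad\text{in }\pi_{2n-1}\tilde K(V).
\end{equation}
Choose representatives of the $\Pol_k(z)$ in $\tilde K(U)$ and of the $b_j(x)$ in $K(E)$. By Lemma~\ref{lem:rigid} there is, up to homotopy, exactly one path $h$ in $\Omega^{\infty+2n-1}\tilde K(V)$ from the right side of \eqref{eq:translate} to the left side.

\begin{definition}\label{def:bracket}
Let $S\to R$ be a map from a perfectoid $\OO$-algebra. Let $x,z\in S^\flat$ be such that $x^\sharp$ maps to $1$ in $R$, and $1-z^\sharp$ and $1-(xz)^\sharp$ are units of $S$. They define a map $V\to R$. Given nullhomotopies $\tau'$ of $\Pol_n(xz)$ and $\tau_k$ of $\Pol_k(z)$, $1\leq k\leq n$, in $K(S)$, we obtain a loop
$$
\tau'-h-\sum_{j=0}^{n-1}b_j(x)\tau_{n-j}\in K_{2n}(R).
$$
The \emph{bracket} $\langle x,z\rangle_n$ is the set of all these classes.
\end{definition}

The bracket is empty or a coset of the image of $\sum_{j<n}b_j(x)K_{2n-2j}(S)$.

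\section{The $q$-polylogarithms}\label{sec:qpolylog}

Let $D$ be a complete linearly topologized ring in which $p$ is topologically nilpotent, and let $Z\in D$ be such that $1-Z$ is a unit. For a continuous function $f\colon\Z_p\to D$ put
$$
\sum_mf(m)Z^m:=\lim_{r\to\infty}\frac1{1-Z^{p^r}}\sum_{m=1}^{p^r}f(m)Z^m.
$$
This is integration against Koblitz's measure \cite{Kob}. The limit exists because $f$ is periodic modulo each open ideal. For $D=\Z_p[[q-1,Z]]$ it is the usual sum over $m\geq1$. The definition gives at once
\begin{equation}\label{eq:rules}
\sum_{p\mid m}f(m)Z^m=\sum_mf(pm)(Z^p)^m,\qquad\sum_m\bigl(f(m)Y^m\bigr)Z^m=\sum_mf(m)(YZ)^m,
\end{equation}
where in the second formula $Y^{p^r}\to1$.

The function $m\mapsto[m]_q$ extends continuously to $\Z_p$ and takes unit values on $\Z_p^\times$. So the series $\Lip_n(Z)$, for $n\in\Z$, and $\Li_n(Z)$, for $n\leq0$, define elements of
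$$
\Z_p[q,Z,(1-Z)^{-1}]^\wedge_{(p,q-1)}
$$
which are congruent to $Z$ modulo $Z^2$. Let $\varphi(Z)=Z^p$. From \eqref{eq:rules} and $[pm]_q=\tilxi\varphi([m]_q)$ we get
\begin{equation}\label{eq:frob}
(1-\varphi_n)\Li_n(Z)=\Lip_n(Z)\qquad(n\leq0).
\end{equation}
For $n\geq1$, this equation was our definition of a branch.

Let $B_j(x)\in\N^j\D_R$ be the trace of $b_j(x)$, so that $\varphi_jB_j(x)=B_j(x)$. Since the trace is multiplicative and $\D_R$ is torsion free, \eqref{eq:binom} and (F1) give the formula of Theorem~\ref{thm:trace}(1).

\begin{lemma}[$q$-Taylor expansion]\label{lem:taylor}
In $\D_E$ we have $[x]^m=\sum_{j\geq0}B_j(x)[m]_q^j$ for all integers $m\geq0$. In $\D_V$ we have, for all $n\in\Z$,
$$
\Lip_n([xz])=\sum_{j\geq0}B_j(x)\,\Lip_{n-j}([z]).
$$
\end{lemma}
\begin{proof}
The ring $\D_E/\N^N$ is torsion free, and $q-1$ and $[x]-1$ are nilpotent in it. So we may check the first identity in $\Q[[q-1,x-1]]$. Put $\ell=\log x/\log q$. Then $B_j(x)=\mu^j\binom{\ell}{j}$, and
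$$
\sum_j\binom{\ell}{j}(q^m-1)^j=\exp(\ell\log q^m)=x^m.
$$
The second identity follows from the first and \eqref{eq:rules}, applied in each ring $\D_V/(p^a,\N^N)$.
\end{proof}

\section{The $p$-completed cyclotomic trace in all degrees}\label{sec:trace}

We begin with degree $1$. The following is a variant of the weight one formula of \cite{BG}. The proof follows the classical pattern for computing the Kummer map with $(\varphi,\Gamma)$-modules, as in \cite{Ben}.

\begin{proposition}\label{prop:one}
The trace of $\{1-z^\sharp\}\in K_1(U)$ is the class of $\Lip_1([z])$.
\end{proposition}
\begin{proof}
Let $S$ be the $p$-completed integral closure of $U$ in a universal pro-finite \'etale cover of the connected scheme $\mathrm{Spec}\,U[1/p]$, with Galois group $G$. By almost purity and tilting, $S$ is perfectoid, $(S^\flat)^G=U^\flat$, and $S^\flat[1/\varpi]$ is connected and simply connected. Lemma~\ref{lem:perfectoid} shows that $K_1(S)=0$ and $K_2(S)=\Z_p\beta$. Choose a branch $F$ of $\Li_1([z])$ over $S$, and $u\in S^\flat$ with $u^\sharp=1-z^\sharp$. For $g\in G$ write $g(u)=\varepsilon^{\kappa(g)}u$. We claim that
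\begin{equation}\label{eq:cocycle}
g(F)-F=\kappa(g)\mu.
\end{equation}

We work in $A_\crys(S)[1/p]$, with $t=\log q$. Put $H(T)=1/T-1/(e^T-1)$. By von Staudt's theorem, its coefficient of $T^k$ lies in $\frac1{p(k+1)!}\Z_p$. The elements $t^k/(k+1)!$ lie in $A_\crys$ and tend to $0$. So $m\mapsto pH(mt)$ is a continuous function $\Z_p\to A_\crys$, and
$$
\eta=\sum_mH(mt)[z]^m
$$
is defined and $G$-invariant. For $m\in\Z_p^\times$ we have $\frac t\mu[m]_q^{-1}=\frac1m-tH(mt)$. Using $\varphi(t/\mu)=\frac p{\tilxi}\cdot\frac t\mu$ and \eqref{eq:rules}, we find
\begin{align*}
\Bigl(1-\frac\varphi p\Bigr)\Bigl(\frac t\mu F\Bigr)&=\sum_{p\nmid m}\frac{[z]^m}m-t\sum_{p\nmid m}H(mt)[z]^m,\\
\Bigl(1-\frac\varphi p\Bigr)(t\eta)&=t\sum_{p\nmid m}H(mt)[z]^m,\\
\Bigl(1-\frac\varphi p\Bigr)\log\frac{[u]}{1-[z]}&=\frac1p\log\frac{1-[z]^p}{(1-[z])^p}=\sum_{p\nmid m}\frac{[z]^m}m.
\end{align*}
The last equality can be checked on power series. Hence
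$$
c=\frac t\mu F+t\eta-\log\frac{[u]}{1-[z]}
$$
satisfies $\varphi(c)=pc$ and $\theta(c)=0$. By \cite[Theorem A]{SW} for the ring $S/p$, every solution of $\varphi(c)=pc$ has a nonzero multiple of the form $\log[y]$, with $y\in S^\flat$ and $y^\sharp\equiv1\bmod p^2$. The condition $\theta(c)=0$ forces $y^\sharp=1$, so $c\in\Q_pt$. In particular $c$ is $G$-invariant. Since $g(F)-F\in\Z_p\mu$, this proves \eqref{eq:cocycle}.

Now let $a\in W(U^\flat)$ represent the trace of $\{1-z^\sharp\}$. By \eqref{eq:groupoid}, the nullhomotopy given by $u$ corresponds to some $F'\in\xi W(S^\flat)$ with $(1-\varphi_1)F'=a$. By naturality,
$$
g(F')-F'=\ctr\{\varepsilon^{\kappa(g)}\}=\kappa(g)\mu.
$$
So $F-F'$ is $G$-invariant. It therefore lies in $\xi W(U^\flat)$, and $(1-\varphi_1)(F-F')=\Lip_1([z])-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Part (1) was proved in Section~\ref{sec:qpolylog}.

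For (2) we may take $R=U$. By Lemma~\ref{lem:perfectoid}, we identify all the odd $K$-groups with $W/(1-\varphi)W$. On this group $\beta$ and $\varphi$ act as the identity. Pull back Proposition~\ref{prop:one} along $z\mapsto(\varepsilon^jz)^{1/p^r}$ and apply $\varphi^r$. With \eqref{eq:rules}, this shows that $\{1-\zeta_{p^r}^jz_r\}$ is the class of
$$
\sum_{p\nmid m}\frac{q^{jm}}{q^{p^rm}-1}[z]^m.
$$
For $m\in\Z_p^\times$ and $Q=q^m$ we have, in $W[[T]]$,
$$
\sum_{j=0}^{p^r-1}\frac{Q^j(1+T)^{-j-1}}{Q^{p^r}-1}=\frac{Q^{p^r}(1+T)^{-p^r}-1}{(Q^{p^r}-1)(Q-1-T)}\equiv\frac1{Q-1-T}
$$
modulo $(1+T)^{p^r}-1$. Fix $a\geq1$ and compare the coefficients of $T^{n-1}$. For $r$ large, independently of $m$, we obtain
$$
\sum_{j=0}^{p^r-1}\binom{-j-1}{n-1}\frac{q^{jm}}{q^{p^rm}-1}\equiv\frac1{(q^m-1)^n}\pmod{p^aW}.
$$
After multiplication by $\mu^n\varphi^r(\mu)$, both sides become continuous functions $\Z_p^\times\to W(U^\flat)$, and they are congruent modulo $p^aW(U^\flat)$. So we may sum against $[z]^m$. By \eqref{eq:soule}, $\Pol_n(z)$ is congruent modulo $p^a$ to the class of $\mu^{-n}\Lip_n([z])$. The group is separated, which proves (2).

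For (3) we use the groupoids \eqref{eq:groupoid}. The summands belonging to $\tilde K(U)$ and $\tilde K(V)$ consist of the objects and morphisms that vanish at $z=0$. By Lemma~\ref{lem:rigid} they have no nontrivial automorphisms. By (2), the trace of our representative of $\Pol_k(z)$ is thus uniquely isomorphic there to the object $\Lip_k([z])$. Consequently, nullhomotopies of $\Pol_k(z)$ in $K(S)$ correspond bijectively to branches of $\Li_k([z])$ over $S$. The same holds for $xz$.

The trace of $h$ is the unique morphism vanishing at $z=0$ from $\sum_{j<n}B_j(x)\Lip_{n-j}([z])$ to $\Lip_n([xz])$. By \eqref{eq:frob} and Lemma~\ref{lem:taylor}, the element
$$
\sum_{j\geq n}B_j(x)\,\Li_{n-j}([z])\in\N^n\D_V
$$
is such a morphism. Substituting it into Definition~\ref{def:bracket} gives the formula of (3). The trace is injective by (F1).
\end{proof}

\section{Generators for the $K$-groups}\label{sec:gen}

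\subsection{Odd degrees}
Let $R$ be a quasi-regular semiperfectoid $\OO$-algebra. Put $A=W(R^\flat)$ and $S=A/\xi$, so that $S$ is perfectoid and $R=S/I$. We abbreviate $\D_R$ to $\D$.

\begin{lemma}\label{lem:conj}
For $k\geq0$ we have $\D=\varphi_k(\N^k)+\N^{p(k+1)}+(p,\mu)\D$.
\end{lemma}
\begin{proof}
All three terms are $A$-submodules, and $\xi^2\in(p,\mu)$. So it suffices to show that the semilinear map
$$
\varphi_k\colon\gr^k\D/p\to\D/(p,\xi,\N^{p(k+1)})
$$
is surjective. By (F2), its linearization commutes with $p$-completely flat perfectoid base change in $S$. By (F3), we may therefore assume that $I$ is generated by elements $y^\sharp$ with $y\in S^\flat$.

By \cite[Proposition 4.9]{ALB} there are natural elements $\gamma_j(y)=[y]^j/[j]_q!\in\N^j$. They lift the divided powers of $y^\sharp$ in (F2), as one sees in the universal case, which is torsion free. So the target is spanned over $A$ by the products $\prod_i\gamma_{\nu_i}(y_i)$ with $\sum_i\nu_i<p(k+1)$.

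For $0\leq e<p$, the element $[pj+e]_q!$ is a unit times $\tilxi^j\varphi([j]_q!)$. Hence $\gamma_{pj+e}(y)$ is a unit times $[y]^e\varphi_j(\gamma_j(y))$. Each of our products thus lies in $\varphi_{k'}(\N^{k'})$, where $k'=\sum_i\lfloor\nu_i/p\rfloor\leq k$. Finally $\varphi_{k'}(f)=\varphi_k(\xi^{k-k'}f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(1)]
We show by induction on $n\geq0$ that
\begin{equation}\label{eq:odd}
\D=A+(1-\varphi_n)\N^n+p\D.
\end{equation}
For $n=0$ this holds because $\D=A+\N^1$ and $\varphi(\N^i)\subseteq\N^{pi}+p\D$.

Let $n\geq1$. Since $\mu(1-\varphi_{n-1})f=(1-\varphi_n)(\mu f)$, the right side of \eqref{eq:odd} contains $\mu\D$ by induction. It contains $\N^{n+1}$, because $\varphi_n(\N^{n+1})\subseteq\tilxi\D\subseteq(p,\mu)\D$. Put $k=\lfloor n/p\rfloor$. By Lemma~\ref{lem:conj}, it remains to treat $\varphi_k(f)$ for $f\in\N^k$. This element is congruent to $\xi^{n-k}f$ modulo $(1-\varphi_n)\N^n$. If $n-k\geq2$, the latter lies in $(p,\mu)\D$. Otherwise $n=k+1$ and $k\leq1$. Then $f\in A+\N^{k+1}+p\D$ by (F2), so $\xi f\in A+\N^{n+1}+p\D$. This proves \eqref{eq:odd}.

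For $n\geq1$, any $a\in A$ is congruent to $\xi^n\varphi^{-1}(a)$ modulo $(1-\varphi_n)\N^n$. So $K_{2n-1}(R)/p$ is a quotient of $\xi R^\flat$. The ring $R^\flat$ is $\xi$-adically complete and $\Lip_n(Z)\equiv Z\bmod Z^2$. Hence $z\mapsto\Lip_n(z)$ maps $\xi R^\flat$ onto itself. Now apply Theorem~\ref{thm:trace}(2).
\end{proof}

\subsection{Even degrees}
Call a surjection $S\to R=S/I$ \emph{large} if
\begin{itemize}
\item $S$ is a $p$-torsion free perfectoid $\OO$-algebra,
\item every monic polynomial over $S/p$ has a root, and
\item $S/p$ is henselian along the image of $I$.
\end{itemize}

\begin{lemma}\label{lem:cover}
Every quasi-regular semiperfectoid ring $R$ has a quasi-syntomic cover $R'$ which admits a large surjection $S\to R'$.
\end{lemma}
\begin{proof}
Replace $R$ by $R\widehat\otimes_{\Z_p}\OO$, and choose a surjection $S=\OO\langle Y_i^{1/p^\infty}\rangle\to R$. We use two operations. The first replaces $S$ by its $p$-completed henselization along the kernel, which is again perfectoid, and leaves $R$ unchanged. The second replaces $S$ by a cover $S'$ as in (F3), and $R$ by its quasi-syntomic cover $R\widehat\otimes_SS'$. Alternate the two countably many times, and take the $p$-completed colimit.
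\end{proof}

From now on $S\to R$ is large, $R$ is quasi-regular semiperfectoid, $A=W(S^\flat)$, and $n\geq1$.

\begin{lemma}\label{lem:large}
The map $1-\varphi_k\colon\xi^kA\to A$ is surjective for all $k\geq0$. Every element of $1+I$ has the form $x^\sharp$ with $x\in S^\flat$.
\end{lemma}
\begin{proof}
We have to solve $\xi^kf-f^p=c$ in $S^\flat$. This is possible modulo $\xi^{p^j}$ for any $j$, since $S^\flat/\xi^{p^j}\cong S/p$. For $c\in\xi^{2k+1}S^\flat$, successive approximation gives a solution in $\xi^{k+1}S^\flat$. This proves the first claim. It follows that $\pi_1(K(S)/p)=0$, so $S^\times$ is $p$-divisible. Finally $1+I\subseteq S^\times$.
\end{proof}

In particular, all branches exist over $S$.

Fix $x_1,\dots,x_d\in S^\flat$ with $x_i^\sharp\in1+I$. Let $R_d$ be the \emph{derived} quotient of $S$ by the elements $x_i^\sharp-1$. Put
$$
S_d=S\langle X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}\rangle,\qquad E_d=S_d/(X_1-1,\dots,X_d-1).
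$$
Then $R_d=E_d\widehat\otimes^{\mathbb{L}}_{S_d}S$, along the map $X_i\mapsto x_i$ of compatible systems of roots. For $\nu\in\Z_{\geq0}^d$ put $B_\nu=\prod_iB_{\nu_i}(X_i)\in\N^{|\nu|}\D_{E_d}$.

By Theorem~\ref{thm:trace}(1) and torsion freeness, $B_\nu$ lifts the divided power monomial $\prod_i(X_i-1)^{\nu_i}/\nu_i!$ in (F2). So $\gr\,\D_{E_d}$ is free over $E_d$ on the elements $\xi^aB_\nu$. Hence
$$
P=\prod_\nu A\cdot B_\nu
$$
embeds in $\D_{E_d}$, and the induced filtration is $P^l=\prod_\nu\xi^{\max(l-|\nu|,0)}A\cdot B_\nu$. It is a subring, because products of binomial polynomials are integral combinations of binomial polynomials. It contains $[X_i]$ by Lemma~\ref{lem:taylor}. Put $\rho_i=[x_i]-[X_i]\in P$.

We have $\varphi_n(aB_\nu)=\varphi_{n-|\nu|}(a)B_\nu$. For $k<0$, the map $1-\varphi_k$ is bijective on $A$, since $\tilxi$ is topologically nilpotent. Together with Lemma~\ref{lem:large}, this gives an exact sequence
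\begin{equation}\label{eq:P}
0\to\bigoplus_{|\nu|\leq n}K_{2n-2|\nu|}(S)B_\nu\to P^n\xrightarrow{1-\varphi_n}P\to0.
\end{equation}

\begin{lemma}\label{lem:koszul}
For all $l\geq0$, the complex $\N^l\D_{R_d}$ is connective, and the map $E_d\to R_d$ induces an isomorphism $P^l/\sum_i\rho_iP^l\cong\pi_0\N^l\D_{R_d}$.
\end{lemma}
\begin{proof}
Apply $\N^\bullet\D$ to the square formed by $S_d$, $E_d$, $S$ and $R_d$. We obtain a map of complete filtered objects
$$
P^\bullet\otimes^{\mathbb{L}}_{A[T_1,\dots,T_d]}A\to\N^\bullet\D_{R_d},
$$
where $T_i$ maps to $[X_i]$ in $P$ and to $[x_i]$ in $A$. The source is the Koszul complex of the $\rho_i$ on $P^\bullet$. On associated graded objects modulo $\xi$, the map becomes
$$
\bigoplus_\nu R_d\cdot B_\nu\to\bigoplus_i\wedge^iL_{R_d/S}[-i].
$$
This is an equivalence. Indeed, $L_{R_d/S}[-1]$ is free on the images of the $X_i-1$, and the $B_\nu$ map to the divided power monomials in them. So the filtered map is an equivalence.
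\end{proof}

Fix $i$, and write $x$, $X$, $\rho$ for $x_i$, $X_i$, $\rho_i$. Let $k\geq1$, and let $z\in S^\flat$ be such that $1-z^\sharp$ is a unit. Then $1-(xz)^\sharp$ is a unit too. Choose branches over $S$ and put
$$
\Lambda_k(x,z)=\Li_k([xz])-\sum_{j\geq0}B_j(X)\,\Li_{k-j}([z])\in P^k.
$$
By Theorem~\ref{thm:trace}(3), its image in $\D_R$ is the trace of an element of $\langle x,z\rangle_k$. By \eqref{eq:frob} and Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:boundary}
(1-\varphi_k)\Lambda_k(x,z)=\Lip_k([x][z])-\Lip_k([X][z])=\rho\cdot D_k([x],[X],[z]).
\end{equation}
Here $D_k(a,b,Z)$ is the divided difference $(\Lip_k(aZ)-\Lip_k(bZ))/(a-b)$. It lies in the $(p,q-1)$-completion of $\Z_p[q,a,b,Z,(1-aZ)^{-1},(1-bZ)^{-1}]$, and it is congruent to $Z$ modulo $Z^2$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Modulo $p\rho P$, every element of $\rho P$ has the form $(1-\varphi_n)f$, where $f$ is the sum of an element of $\rho P^n$ and an integral combination of elements $B_\nu\Lambda_{n-|\nu|}(x,z)$ with $|\nu|<n$.
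\end{lemma}
\begin{proof}
We have $\varphi(\rho)=[x]^p-[X]^p\equiv\rho^p$ modulo $p\rho P$. In view of \eqref{eq:boundary}, we must show that $P/p$ equals the subgroup $M$ generated by the elements
$$
f-\rho^{p-1}\varphi_n(f)\quad(f\in P^n)\qquad\text{and}\qquad B_\nu D_{n-|\nu|}([x],[X],[z])\quad(|\nu|<n).
$$
We work modulo $p$ throughout. For $l>2n$ we have $\varphi_n(P^l)\subseteq P^{p(l-n)}\subseteq P^{l+1}$. By completeness, $P^{2n+1}\subseteq M$. It now suffices to show that $M+P^{l+1}$ contains
$$
f=c\,\xi^{l-|\nu|}B_\nu\qquad(c\in S^\flat,\ |\nu|\leq l).
$$
Only the image of $c$ in $S^\flat/\xi=S/p$ matters. In $P/P^1=S/p$, the elements $q$ and $[X]$ become $1$, and $\rho$ becomes $y=x^\sharp-1$. The ring $S/p$ is henselian along $(y)$. There are four cases.

\emph{Case $|\nu|\geq n$, $l>n$.} Here $\varphi_n(f)=\xi^{p(l-n)}c^pB_\nu\in P^{l+1}$, so $f\in M+P^{l+1}$.

\emph{Case $|\nu|=l=n$.} The group $M+P^{l+1}$ contains $(a-y^{p-1}a^p)B_\nu$ for all $a$. By Hensel's lemma, $a-y^{p-1}a^p=c$ has a solution in $S/p$.

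\emph{Case $|\nu|<n$, $l>|\nu|$.} Take $z=c\,\xi^{l-|\nu|}$. As $D_k\equiv Z\bmod Z^2$, we get $B_\nu D_{n-|\nu|}([x],[X],[z])\equiv f$ modulo $P^{l+1}$.

\emph{Case $|\nu|=l<n$.} Put $k=n-l$. We must show that the values of $D_k(1+y,1,z)$ at $q=1$, for $z\in S/p$ with $1-z$ a unit, generate $S/p$ additively. Every $c\in(y)$ is such a value, by Hensel's lemma at $z=0$. So we may work modulo $y$. There the function becomes
$$
z\frac{d}{dz}\Lip_k(z)=\frac{\sum_{m=1}^{p-1}m^{1-k}z^m}{(1-z)^p}=\frac{Q(z)}{(1-z)^e},
$$
where $Q\in\F_p[z]$, $Q(1)\neq0$ and $\deg Q<e$. If $c$ is a unit, the polynomial $c(1-z)^e-Q(z)$ has invertible leading coefficient, and so has a root $z\in S/p$. Then $1-z$ divides $Q(1)$, so it is a unit, and $c$ is a value modulo $y$. Finally, every $c$ is a sum $v+v^{-1}$ of two units, with $v$ a root of $T^2-cT+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(2)]
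By Lemma~\ref{lem:cover}, it suffices to treat a large surjection $S\to R=S/I$. We first reduce to the rings $R_d$.

Let $(Q_\bullet,J_\bullet)$ be the standard simplicial resolution of the pair $(S,I)$. Each $Q_k$ is a polynomial ring over $\Z$, and $J_k$ is generated by some of the variables. Then $Q_\bullet$ resolves $S$ and $Q_\bullet/J_\bullet$ resolves $R$. So $R$ is the geometric realization of the $S$-algebras $S\otimes^{\mathbb{L}}_{Q_k}Q_k/J_k$. Each of these is the derived quotient of $S$ by a family of elements of $I$. By Lemma~\ref{lem:large}, it is a filtered colimit of rings of the form $R_d$.

By Lemma~\ref{lem:koszul} and \eqref{eq:P}, each $\Z_p(n)(R_d)$ is connective. Since $\F_p(n)$ commutes with sifted colimits, $\F_p(n)(R)$ is connective, and every element of its $\pi_0$ comes from some $R_d$. Hence $K_{2n-1}(R)=0$, and every element of $K_{2n}(R)/p$ is represented by a class $\alpha$ coming from some $\pi_0\Z_p(n)(R_d)$.

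By Lemma~\ref{lem:koszul}, the trace of $\alpha$ is the image of an element $f\in P^n$ with $(1-\varphi_n)f\in\sum_i\rho_iP$. The $\rho_i$ map to $0$ in $\D_R$. By Lemma~\ref{lem:key}, after subtracting from $\alpha$ a combination of products $\prod_ib_{\nu_i}(x_i)\cdot\lambda$ with $\lambda$ in a bracket, we may assume that
$$
(1-\varphi_n)f=pg,\qquad g\in\textstyle\sum_i\rho_iP.
$$
By \eqref{eq:P} we can write $g=(1-\varphi_n)f'$ with $f'\in P^n$. The image of $f'$ in $\D_R$ is fixed by $\varphi_n$, so it comes from $K_{2n}(R)$. Moreover $f-pf'$ lies in the left term of \eqref{eq:P}. Modulo $p$, the class $\alpha$ is therefore a sum of classes $a\prod_ib_{\nu_i}(x_i)$ with $a\in K_{2k}(S)$.

If $k\geq1$, then $a=b_1(\varepsilon)^{k-1}b_1(y)$ for some $y\in T_p(S^\times)$, by Lemma~\ref{lem:perfectoid} and (F1). If $k=0$, then $a$ is a sum of idempotents $e$ modulo $p$, and $\nu\neq0$. For $j\geq1$ we have $e\,b_j(x)=b_j(ex+1-e)$. In both cases we obtain monomials in the classes $b_j$.
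\end{proof}

\subsection{The brackets are needed}

\begin{proposition}\label{prop:needed}
Suppose that $p^{k-1}<n<p^k$ for some $k\geq1$, and let $R=\F_p[y^{1/p^\infty}]/(y)$. There is a class $\alpha\in K_{2n}(R)$ with the following property. For no quasi-syntomic cover $R\to R'$ by a quasi-regular semiperfectoid ring does $\alpha$ lie in the subgroup of $K_{2n}(R')/p$ generated by the classes $b_n(x)$ and the products of two classes of positive even degree.
\end{proposition}
\begin{proof}
In characteristic $p$ we have $q=1$, and $\D_{R'}$ is the Nygaard completion of $A_\crys(R')$. Modulo $p$, the ring $A_\crys(R')$ is the divided power envelope of $R'^\flat\to R'$, and the Nygaard filtration maps onto the divided power filtration \cite[\S8]{BMS}. We write $\gamma_j$ for the divided powers. Let
$$
\alpha=\frac1{(p^k)!}\sum_{i\in\Z}p^{-ni}[y]^{p^{k+i}}.
$$
Let $c_i$ be the valuation of the coefficient of $[y]^m/\lfloor m\rfloor!$ for $m=p^{k+i}$. Then $c_0=0$ and $c_{i+1}-c_i=\lfloor p^{k+i}\rfloor-n$, so $c_i\geq|i|$. Thus $\alpha$ converges in $A_\crys(R)$, and $\alpha\equiv\gamma_{p^k}(y)$ modulo $p$. Also $\varphi(\alpha)=p^n\alpha$, so $\alpha$ defines a class in $K_{2n}(R)$.

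Let $J=\ker(R'^\flat\to R')$, and put $M=\bigoplus_{j=0}^k\varphi^{j*}(J/J^2)$. Let $\pi\colon M\to M$ be the Frobenius-semilinear shift $m\mapsto1\otimes m$, taken to be zero on the last summand. Push out $R'^\flat/J^2$ along $J/J^2\to M$ to get a square-zero extension $\tilde R$ of $R'$ by $M$. Set $\gamma_{p^j}=\pi^j$ on $M$, and $\gamma_m=0$ if $m\geq1$ is not a power of $p$. The axioms for divided powers hold, because $p$ divides $\binom{p^j}{i}$ for $0<i<p^j$, and $(p^{i+j})!/((p^i)!\,((p^j)!)^{p^i})\equiv1\bmod p$.

We obtain a map $A_\crys(R')\to\tilde R$. It sends $\N^1$ into $M$ and kills $\N^{p^k+1}$, so it extends to $\D_{R'}$. It kills all products of two elements of $\N^1$, and it kills $B_n(x)=\gamma_n(\log[x])$. On the other hand, it sends $\alpha$ to $1\otimes y\in\varphi^{k*}(J/J^2)$.

Since $R\to R'$ is quasi-syntomic, the transitivity triangle shows that $y\colon R'\to J/J^2$ is injective with flat cokernel $\pi_1L_{R'/R}$. It remains injective after any base change, so $1\otimes y\neq0$.
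\end{proof}

\end{document}
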